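\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The critical power for NLS with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $iu_t+\Delta u=\pm|u|^{p-1}u$ on $\R^d$ with finite measures as initial data. For the heat equation with absorption, Brezis and Friedman proved that such data are admissible in the whole scaling-subcritical range $1<p<1+2/d$. We show that within this range the Schr\"odinger flow extends continuously to compactly supported measures if and only if $dp\le2$. For $d=1$ and $p\le 2$ we solve the equation, locally in time, for every measure with a finite second moment. In all the other cases, the solutions obtained by mollifying a generic integrable datum are unbounded in the space of distributions. The reason is that the nonlinearity, applied to the free evolution of finitely many well-placed Dirac masses, has a non-oscillating part of almost the largest possible size.
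\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the initial value problem
\begin{equation}\label{NLS}
iu_t+\Delta u=\lambda F(u),\quad F(u)=|u|^{p-1}u,\qquad u|_{t=0}=\mu,
\end{equation}
where $x\in\R^d$, $\lambda=\pm1$ and $\mu$ is a finite complex measure. We write $\alpha=p-1$ and $S(t)=e^{it\Delta}$. Finite measures are subcritical for the scaling of \eqref{NLS} exactly when
\begin{equation}\label{sub}
1<p<1+\tfrac2d .
\end{equation}

Let us first recall what is known. For $u_t-\Delta u+F(u)=0$, Brezis and Friedman \cite{BF} proved that every finite measure is an admissible datum under \eqref{sub}, and that the Dirac mass is not when $p\ge1+2/d$. For \eqref{NLS} with $\mu=\delta_0$ the dividing line is the same. Kenig, Ponce and Vega \cite{KPV} showed that existence or uniqueness fails when $p\geq 1+2/d$, whereas under \eqref{sub} there is the explicit solution
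\begin{equation}\label{explicit}
u(t)=\exp\big(-i\lambda c_{d,p}\,t^{1-d\alpha/2}\big)\,S(t)\delta_0 .
\end{equation}
In the range \eqref{sub}, Banica and Vega \cite{BV} solved the problem for a Dirac mass plus an $L^2$ function. Kita \cite{Ki1,Ki2} treated two and three masses, by expanding the solution along the lattice that they generate. Wada \cite{Wa} treated combinations of $\delta_0$ and $\mathrm{p.v.}\,1/x$ on the line.

For data that are functions, the equation is globally well-posed in $L^2$ when $p<1+4/d$ (\cite{Ts}, \cite[\S4.6]{Ca}). This means that there is a unique solution in $C(\R;L^2)$ lying locally in time in all the Strichartz spaces, and that it depends continuously on the datum in $C([0,T];L^2)$. We call it the $L^2$ solution. On the line, Zhou \cite{Zh} proved local well-posedness of the cubic equation in $L^q$, $1<q<2$. For $p<3$, Hyakuna \cite{Hy} reached $1+1/p<q\le2$. As far as we know, the problem was open for general integrable data, and even for arbitrary finite sums of Dirac masses, for every $p$ in \eqref{sub}.

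The results on Dirac masses suggest that the Brezis--Friedman theorem should carry over to \eqref{NLS}. We show that it does so only when $dp\le2$. Below, convergence in $C([0,T];\mathcal S')$ or $C([0,T];\mathcal D')$ means convergence against each test function, uniformly in time. We begin with the positive result. Let $\mathcal M_E$ be the set of complex measures on $\R$ with $\int(1+|x|)^2\,d|\mu|\le E$.

\begin{theorem}\label{wp}
Let $d=1$, $1<p\le2$ and $E>0$. There are $T,C>0$ and a map $\mu\mapsto u_\mu$ from $\mathcal M_E$ to $C([0,T];\mathcal S'(\R))$ with the following properties.
\begin{enumerate}
\item[(i)] $u_\mu(0)=\mu$. On $(0,T]\times\R$ the function $u_\mu$ is continuous, solves the equation in the sense of distributions, and satisfies
$$\|u_\mu(t)\|_{L^\infty}\le Ct^{-1/2},\qquad \sup_{|I|=1}\|u_\mu(t)-S(t)\mu\|_{L^2(I)}\le Ct^{1-p/2},$$
the supremum being over intervals.
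\item[(ii)] If $\mu\in L^2$, then $u_\mu$ is the $L^2$ solution.
\item[(iii)] If $\mu_n\in\mathcal M_E$ converge to $\mu$ in $\mathcal S'$, then $u_{\mu_n}\to u_\mu$ in $C([0,T];\mathcal S')$ and locally uniformly on $(0,T]\times\R$.
\end{enumerate}
\end{theorem}

Properties (ii) and (iii) determine $u_\mu$ uniquely, as the limit of the solutions with regularized data. The theorem covers any number of Dirac masses, with no condition on their positions.

For the negative result, let $\B$ be the open unit ball of $\R^d$. Fix $\varrho\in C_c^\infty(\B)$ with $\varrho\geq0$ and $\int\varrho=1$, and put $\varrho_h=h^{-d}\varrho(\cdot/h)$.

\begin{theorem}\label{ip}
Assume \eqref{sub} and $dp>2$. Let $\phi\in C_c^\infty(\B)$ with $\phi\ge0$ and $\phi(0)>0$.
\begin{enumerate}
\item[(i)] For every $f_0\in C_c^\infty(\B)$ there are $f_n\in C_c^\infty(\B)$ and $t_n\downarrow0$ such that $f_n\to f_0$ in $L^1$, while the corresponding $L^2$ solutions satisfy $|\langle u_n(t_n),\phi\rangle|\to\infty$.
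\end{enumerate}
Moreover, the following hold for every $f$ in a dense $G_\delta$ subset of $L^1(\B)$.
\begin{enumerate}
\item[(ii)] The $L^2$ solutions $u^h$ with data $f*\varrho_h$ satisfy, for every $T>0$,
$$\limsup_{h\to0}\ \sup_{0\le t\le T}|\langle u^h(t),\phi\rangle|=\infty .$$
\item[(iii)] For no $T,\gamma>0$ is there $u\in C([0,T];\mathcal D')\cap L^p_{loc}((0,T]\times\R^d)$ which solves the equation for $0<t<T$ and satisfies
\begin{equation}\label{pert}
\|u(t)-S(t)f\|_{L^p(\B)}=O(t^{-d/2+\gamma})\quad\text{as }t\to0.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{pert} only asks that the nonlinear correction improve on the linear bound $t^{-d/2}$ by some power of $t$. The solution \eqref{explicit} and the solutions of Theorem \ref{wp} have this property. Together the two theorems identify the threshold.

\begin{cor}\label{iff}
Under \eqref{sub} the following are equivalent.
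\begin{enumerate}
\item[(a)] $d=1$ and $p\le2$.
\item[(b)] For some $T>0$, the solution map on $\{f\in C_c^\infty(\B):\|f\|_{L^1}\le1\}$, with values in $C([0,T];\mathcal D')$, extends continuously to the measures on $\overline\B$ of total variation at most $1$, with their weak-$*$ topology.
\item[(c)] For some $T>0$, it extends continuously to the unit ball of $L^1(\B)$.
\end{enumerate}
\end{cor}

Indeed, (a) implies (b) by Theorem \ref{wp}, (b) clearly implies (c), and (c) implies (a) by Theorem \ref{ip}(i).

\begin{remark}
Theorem \ref{wp} is local in time, and we do not know whether the moment condition can be dropped. Theorem \ref{ip} concerns the behavior as $t\to0$. It does not rule out solutions that violate \eqref{pert}.
\end{remark}

Let us describe the proofs. The pseudo-conformal transformation turns a superposition of Dirac masses into a superposition of plane waves, and \eqref{NLS} into a large-time problem with a decaying coefficient. This reduction was used in \cite{BV} for one mass and in \cite{BLTV} for masses on a lattice. For a general measure there is no periodicity. Nor can one work in the algebra of Fourier transforms of measures, since only analytic functions act on it (\cite{HKKR}; see also \cite{BR}). To prove Theorem \ref{wp} we measure each frequency in $L^2$ on intervals as long as the distance that it travels. (Unnormalized $L^2$ norms on long windows also appear in \cite{Kl}, for the cubic equation.) This suffices when $p<2$. At $p=2$ a logarithmic divergence appears, and we remove it by approximating $F$ with entire functions.

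The bound $t^{-dp/2}$ for $F(S(t)\mu)$ is not integrable at $t=0$ when $dp>2$. For one Dirac mass this is harmless, because $F$ preserves the oscillating factor $e^{i|x|^2/4t}$. To prove Theorem \ref{ip} we show that for several masses $F$ can cancel this factor. We build a short sum of plane waves $G$ whose real part agrees with minus the phase of the factor, modulo its period, on a large Bohr set. We then extract the exponential of $\re G$ from $F$ by averaging over translations, in the spirit of \cite{HKKR}. Writing a polynomial phase in terms of fractional parts on a Bohr set is a familiar device of higher order Fourier analysis \cite{GT}; here it must be made compatible with the Schr\"odinger equation. The passage from a large first iterate to ill-posedness follows the scheme of \cite{BT,Oh}, and the Baire argument for mollified data is that of \cite{ST,CG}.

Section 2 is devoted to Theorem \ref{wp} and Section 3 to Theorem \ref{ip}. They can be read independently.

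\section{Proof of Theorem \ref{wp}}

In this section $d=1$ and $0<\alpha\le1$.

\subsection{The transformed equation}
Put $\tau=1/t$ and define $v$ by
\begin{equation}\label{pc}
u(t,x)=(4\pi it)^{-1/2}e^{ix^2/4t}\,\overline{v(1/t,x/t)} .
\end{equation}
The equation becomes
$$iv_\tau+v_{yy}=c(\tau)F(v),\qquad c(\tau)=\lambda(4\pi)^{-\alpha/2}\tau^{\alpha/2-2}.$$
Let $\mathcal T$ be the antilinear automorphism of $\mathcal S'$ given on measures by $\mathcal T\mu(y)=\int e^{iay/2}\,d\bar\mu(a)$. The formula for the free propagator gives
\begin{equation}\label{T}
S(-\tau)v(\tau)=\mathcal T S(-t)u(t).
\end{equation}
In particular $S(t)\mu$ corresponds to $v_0(\tau)=S(\tau)\mathcal T\mu$. We look for $v=v_0+w$ with
\begin{equation}\label{Gamma}
w(\tau)=\Gamma w(\tau):=i\int_\tau^\infty c(\sigma)\,S(\tau-\sigma)F\big(v_0(\sigma)+w(\sigma)\big)\,d\sigma .
\end{equation}

Let $\mathcal A$ be the space of functions $g(y)=\int e^{i\xi y}\,d\nu(\xi)$ with finite norm $\|g\|_{\mathcal A}=\int(1+|\xi|)^2d|\nu|$. It is a unital Banach algebra embedded in $C^2_b$. Complex conjugation and $S(\sigma)$ are isometries of $\mathcal A$. For $\mu\in\mathcal M_E$ we have $\|v_0(\tau)\|_{\mathcal A}\le E$.

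\subsection{The norms}
For $R\ge1$ set
$$[f]_R=\sup_{|I|=R}\|f\|_{L^2(I)}.$$
This norm is translation invariant and nondecreasing in $R$, and $[f]_{kR}\le k^{1/2}[f]_R$ for integers $k\geq1$.

Let $N,M$ range over $1,2,4,\dots$. Let $P_{\le N}$ have symbol $\psi(\xi/N)$, where $\psi$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq2$, and $P_{>N}=1-P_{\le N}$. With $\eps=\alpha/10$ and $\beta=\frac12+\eps$, define for $\tau\ge1$
$$\|f\|_\tau=\sup_N N^{\beta}[P_Nf]_{N\tau}.$$
Bernstein's inequality $\|P_{\leq N}f\|_{L^\infty}\lesssim N^{1/2}[f]_1$ and summation in $N$ give
\begin{equation}\label{emb}
\|f\|_{L^\infty}+[f]_\tau\lesssim\|f\|_\tau,\quad
\|P_Nf\|_{L^\infty}\lesssim N^{-\eps}\|f\|_\tau,\quad
[P_{>N}f]_{N\tau}\lesssim N^{-\beta}\|f\|_\tau .
\end{equation}
We also have $\|g\|_\tau\lesssim\tau^{1/2}\|g\|_{C^2_b}$.

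\begin{lemma}\label{lin}
For $1\le\tau\le\sigma$,
$$[S(\tau-\sigma)P_{\le N}f]_{N\sigma}\lesssim[f]_{N\sigma},\qquad \|S(\tau-\sigma)f\|_\tau\lesssim\|f\|_\sigma .$$
\end{lemma}

\begin{proof}
Two integrations by parts show that the kernel of $S(\tau-\sigma)P_{\le N}$ is $O(N^{-1}y^{-2})$ for $|y|\ge8N\sigma$. Its integral over this region is therefore $O(1)$. Let $|I|=N\sigma$, and split $f$ into its restriction to the $8N\sigma$-neighborhood of $I$ and the rest. The first part is controlled by Plancherel's theorem, and the second by the kernel bound and Minkowski's inequality. This proves the first estimate. The second follows from it, since $P_N=P_{\le2N}P_N$.
\end{proof}

\subsection{Estimates on the nonlinearity}

\begin{lemma}\label{nl}
If $\|g\|_{\mathcal A}\le E$ and $\|w\|_\tau\le A$, then
$$\|F(g)\|_\tau\lesssim_E\tau^{1/2},\qquad \|F(g+w)-F(g)\|_\tau\lesssim_{E,A}\tau^{\frac{1+\eps}{2p}} .$$
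\end{lemma}

\begin{proof}
By \eqref{emb}, $v=g+w$ is bounded. Write $T_hf=f(\cdot+h)$. The differential of $F$ is $\alpha$-H\"older, so
\begin{equation}\label{second}
|T_hF(v)+T_{-h}F(v)-2F(v)|\lesssim|h|^p+|T_hw+T_{-h}w-2w|+\sum_\pm|T_{\pm h}w-w|^p .
\end{equation}
Fix $N$ and an interval $I$ of length $N\tau$. We have
$$\|P_Mw\|_{L^2(I)}\lesssim\max(1,N/M)^{1/2}M^{-\beta}.$$
Interpolating with $\|P_Mw\|_{L^\infty}\lesssim M^{-\eps}$ gives
$$\|P_Mw\|_{L^{2p}(I)}\lesssim\max(1,N/M)^{\frac1{2p}}M^{-\eps-\frac1{2p}}.$$
On $P_Mw$, a difference of order $j=1,2$ and step $h$ acts as convolution with a measure of mass
$$O\big(\min(1,M|h|)^j\big)=O\big(\langle Nh\rangle^j\min(1,M/N)^j\big).$$
Since $\beta<3/2$ and $\eps<1-1/p$, summation in $M$ yields
$$\|T_hw+T_{-h}w-2w\|_{L^2(I)}\lesssim\langle Nh\rangle^2N^{-\beta},\qquad
\|T_hw-w\|_{L^{2p}(I)}\lesssim\langle Nh\rangle N^{-\eps-\frac1{2p}} .$$
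Thus the $L^2(I)$ norm of \eqref{second} is $O\big(\langle Nh\rangle^2(\tau^{1/2}N^{1/2-p}+N^{-\beta})\big)$.

For $N\ge2$ we have $P_Nf=\int Nk(Nh)(T_hf+T_{-h}f-2f)\,dh$ with a fixed Schwartz function $k$, because the kernel of $P_N$ is even and has integral zero. Hence
\begin{equation}\label{high}
N^\beta[P_NF(v)]_{N\tau}\lesssim1+\tau^{1/2}N^{\eps-\alpha}.
\end{equation}
This also holds for $N=1$, as $v$ is bounded. The case $w=0$ gives the first claim. Next, $|F(v)-F(g)|\lesssim|w|$ implies
$$N^\beta[P_N(F(v)-F(g))]_{N\tau}\lesssim N^\beta[w]_{N\tau}\lesssim N^{1+\eps}.$$
We use this when $N^p\le\tau^{1/2}$. Otherwise we use \eqref{high} for $F(v)$ and for $F(g)$.
\end{proof}

For $1\le\tau\le\sigma$ define
$$\omega(\sigma,\tau)=\sigma^{(\alpha-1)/2}\quad\text{if }\alpha<1,\qquad
\omega(\sigma,\tau)=\big(\log(2\sigma/\tau)\big)^{-9/8}\quad\text{if }\alpha=1.$$

\begin{lemma}\label{first}
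If $\|g\|_{\mathcal A}\le E$ and $1\le\tau\le\sigma$, then
$$|c(\sigma)|\,\|S(\tau-\sigma)F(g)\|_\tau\lesssim_E\omega(\sigma,\tau)/\sigma .$$
\end{lemma}

\begin{proof}
For $\alpha<1$ this follows from Lemmas \ref{lin} and \ref{nl}.

Let $\alpha=1$ and identify $\C$ with $\R^2$. Let $\tilde F$ be $F$ times a smooth compactly supported cutoff equal to $1$ for $|z|\le E$. Then $\nabla^2\tilde F$ is bounded and $|\nabla^3\tilde F(z)|\lesssim|z|^{-1}$. Take a Schwartz function $k$ on $\R^2$ whose Fourier transform is supported in the unit disc and equals $1$ near $0$. For $D\ge1$ write
$$\tilde F=F_D+R,\qquad F_D=\tilde F*\big(D^2k(D\,\cdot)\big).$$
The function $F_D$ is a superposition, with bounded density, of the exponentials $e^{i\zeta\cdot z}$, $|\zeta|\le D$. Since $\|e^{i\zeta\cdot g}\|_{\mathcal A}\le e^{E|\zeta|}$, we get $\|F_D(g)\|_{\mathcal A}\lesssim D^2e^{ED}$. Therefore
\begin{equation}\label{entire}
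\|S(\tau-\sigma)F_D(g)\|_\tau\lesssim\tau^{1/2}D^2e^{ED}.
\end{equation}

Taylor's formula gives $|R|\lesssim D^{-2}$ and $|\nabla R|\lesssim D^{-1}$. From the inequality $|\nabla^2\tilde F(z)-\nabla^2\tilde F(z-h)|\lesssim\min(1,|h|/|z|)$ we get $|\nabla^2R(z)|\lesssim\langle Dz\rangle^{-1}$. The function $R(g)$ has a Lipschitz derivative, and $g'=0$ almost everywhere on $\{g=0\}$. So, almost everywhere,
$$|R(g)''|^2\lesssim D^{-2}+\frac{|g'|^2}{1+D^2|g|^2}.$$
If $a$ is the real or the imaginary part of $g$ and $|I|=1$, an integration by parts gives
$$\int_I\frac{a'^2}{1+D^2a^2}=\frac1D\int_Ia'\,(\arctan Da)'\lesssim\frac1D .$$
Hence $[R(g)'']_1\lesssim D^{-1/2}$. Recalling that $\eps=1/10$, we obtain
\begin{equation}\label{rest}
\|R(g)\|_\sigma\lesssim\sigma^{1/2}\sup_NN^{11/10}\min\big(D^{-2},N^{-2}D^{-1/2}\big)\le\sigma^{1/2}D^{-47/40}.
\end{equation}
Choose $D=1+(8E)^{-1}\log(\sigma/\tau)$. By \eqref{entire}, \eqref{rest} and Lemma \ref{lin},
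$$\|S(\tau-\sigma)F(g)\|_\tau\lesssim\sigma^{1/2}\big((\tau/\sigma)^{1/4}+D^{-47/40}\big)\lesssim\sigma^{1/2}\omega(\sigma,\tau).$$
As $|c(\sigma)|\lesssim\sigma^{-3/2}$, the lemma follows.
\end{proof}

\subsection{Construction of the solution}
Let $\mathcal B$ be the set of continuous functions $w$ on $[\tau_0,\infty)\times\R$ such that $\|w(\tau)\|_\tau\le A$ for all $\tau\geq\tau_0$. The constants $A$ and $\tau_0\geq1$ will depend only on $p$ and $E$.

For $w\in\mathcal B$ and $1\le\tau'\le\tau$, the three lemmas above give
\begin{equation}\label{main}
\|S(\tau'-\tau)\Gamma w(\tau)\|_{\tau'}\le C_E\int_\tau^\infty\omega(\sigma,\tau')\frac{d\sigma}\sigma+C_{E,A}\,\tau^{\frac\alpha2-1+\frac{1+\eps}{2p}} .
\end{equation}
The integral in \eqref{Gamma} converges uniformly in $y$ and locally uniformly in $\tau$, and so does the series $\sum_NP_N\Gamma w$. Hence $\Gamma w$ is continuous.

Note that $\frac{1+\eps}{2p}<\frac12$. Take $\tau'=\tau$, then choose $A$ large in terms of $C_E$, and then $\tau_0$ large. We obtain
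\begin{equation}\label{size}
\|\Gamma w(\tau)\|_\tau\le A\tau^{(\alpha-1)/2}.
\end{equation}
So $\Gamma$ maps $\mathcal B$ into itself. Taking instead $\tau'=1$ gives
\begin{equation}\label{trace}
\|S(1-\tau)\Gamma w(\tau)\|_{L^\infty}\to0\quad\text{as }\tau\to\infty,
\end{equation}
uniformly in $w\in\mathcal B$ and $\mu\in\mathcal M_E$.

We find the fixed point by means of the distances
$$d_N(w,\tilde w)=\sup_{\tau\ge\tau_0}[w(\tau)-\tilde w(\tau)]_{N\tau}.$$
On $\mathcal B$ they satisfy $d_1\le d_N\le N^{1/2}d_1\lesssim N^{1/2}$. By \eqref{emb}, convergence for $d_1$ in $\mathcal B$ implies uniform convergence, so $(\mathcal B,d_1)$ is complete.

For $w,\tilde w\in\mathcal B$ we have $|F(v_0+w)-F(v_0+\tilde w)|\lesssim|w-\tilde w|$. We estimate $P_{\le N}(\Gamma w-\Gamma\tilde w)$ by Lemma \ref{lin}, and $P_{>N}(\Gamma w-\Gamma\tilde w)$ by \eqref{emb}. After increasing $\tau_0$, independently of $N$, this gives
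$$d_N(\Gamma w,\Gamma\tilde w)\le\tfrac12d_N(w,\tilde w)+CN^{-\beta}\qquad\text{for all }N.$$
In particular $\Gamma$ is continuous for $d_1$. By iteration,
$$d_1(\Gamma^kw,\Gamma^k\tilde w)\lesssim\inf_N\big(2^{-k}N^{1/2}+N^{-\beta}\big).$$
So the diameters of the nested sets $\Gamma^k\mathcal B$ tend to $0$. It follows that $\Gamma$ has exactly one fixed point $w\in\mathcal B$, and that $w=\lim_k\Gamma^k0$.

Set $T=1/\tau_0$ and define $u_\mu$ from $v=v_0+w$ by \eqref{pc}. It solves the equation for $t>0$, and $|u_\mu|\lesssim t^{-1/2}$ because $v$ is bounded. Moreover, by \eqref{emb} and \eqref{size},
$$[u_\mu(t)-S(t)\mu]_1=(4\pi)^{-1/2}[w(\tau)]_\tau\lesssim t^{1-p/2}.$$
Finally, \eqref{T} and \eqref{trace} show that
\begin{equation}\label{trace2}
u_\mu(t)-S(t)\mu\to0\ \text{ in }\mathcal S'\text{ as }t\to0,\ \text{ uniformly in }\mu\in\mathcal M_E.
\end{equation}
This proves (i).

\subsection{Dependence on the data}
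Suppose that $\mu\in L^2$. Then $\|v_0(\tau)\|_{L^2}$ is a finite constant, and on $\mathcal B$
$$\|\Gamma w(\tau)\|_{L^2}\le C\tau^{\alpha/2-1}\sup_\sigma\big(\|v_0(\sigma)\|_{L^2}+\|w(\sigma)\|_{L^2}\big).$$
The constant does not depend on $\mu\in\mathcal M_E$, so we may assume that $C\tau_0^{\alpha/2-1}\le\frac12$. The iterates $\Gamma^k0$ are then bounded in $L^\infty_\tau L^2_y$, and so is their limit. Hence $u_\mu\in L^\infty_tL^2_x$ and $F(u_\mu)\in L^1_tL^2_x$, and $u_\mu$ satisfies Duhamel's formula from $t=0$. The $L^2$ solution $u$ belongs to $L^4_tL^\infty_x$, and
$$\|u_\mu(t)-u(t)\|_{L^2}\lesssim\int_0^t\big(s^{-\alpha/2}+\|u(s)\|_{L^\infty}^\alpha\big)\|u_\mu(s)-u(s)\|_{L^2}\,ds .$$
Gronwall's lemma gives (ii).

Let now $\mu_n\to\mu$ as in (iii). The moment bound implies that the corresponding free waves converge locally uniformly to $v_0$. Let $w_n\in\mathcal B$ be the corresponding fixed points. By the equation, $P_{\le N}w_n$ is Lipschitz in $(\tau,y)$ for bounded $\tau$, uniformly in $n$. Also $P_{>N}w_n=O(N^{-\eps})$. So every subsequence of $(w_n)$ has a further subsequence that converges locally uniformly to an element of $\mathcal B$.

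After applying $P_N$, we can pass to the limit in \eqref{Gamma} by dominated convergence, with the majorant that led to \eqref{main}. The limit is therefore the fixed point associated with $\mu$. Thus $u_{\mu_n}\to u_\mu$ locally uniformly on $(0,T]\times\R$. Together with the bound $Ct^{-1/2}$ and \eqref{trace2}, this gives convergence in $C([0,T];\mathcal S')$. The proof of Theorem \ref{wp} is complete.

\section{Proof of Theorem \ref{ip}}

The main step is a statement about the free evolution. Note that $p$ is not an odd integer in the range \eqref{sub}.

\begin{prop}\label{res}
Let $p>1$ not be an odd integer, and let $\eps>0$. Let $\phi\in C_c^\infty(\R^d)$ with $\phi\ge0$ and $\phi(0)>0$. For all sufficiently small $t>0$ there are an interval $J\subset[t/2,2t]$ and a function $g\in C_c^\infty(\B)$ such that
$$\|g\|_{L^1}\le1,\qquad\|g\|_{L^2}\lesssim t^{-d/2-d\eps},\qquad
\Big|\int_J\langle F(S(s)g),\phi\rangle\,ds\Big|\ge t^{1-dp/2+\eps}.$$
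\end{prop}

\subsection{Notation}
Write $e(x)=e^{2\pi ix}$, and let $\|x\|_\T$ be the distance from $x$ to $\Z$. For $\xi\in\R^d$ put
$$e_\xi(m,y)=e(\xi\cdot y-|\xi|^2m),\qquad(m,y)\in\R\times\R^d .$$
A \emph{wave} is a finite sum $W=\sum c_\xi e_\xi$. We call the $\xi$ its frequencies and set $|W|_1=\sum|c_\xi|$.

Fix a small $\theta>0$, and integers $K\ge1+2/\theta$ and $D\ge2K/\theta$. For a large parameter $L$ put
$$q=\lceil L^{2/D}\rceil,\qquad\eta=L^{-\theta/D},\qquad\kappa=L^{-2\theta}.$$
Then $q^D\ge L^2$, $q^K\lesssim L^\theta$ and $\kappa\le\eta$. Implicit constants may depend on $d,p,\phi,\theta,K,D$, but not on $L$.

\subsection{Waves with a prescribed real part modulo one}

\begin{lemma}\label{mono}
Let $d=1$, $2\le k\le K$, and let $a$ be real with $|a|\lesssim L^{1-k}$. There is a wave $G$, with frequencies in $[0,1]$ and $|G|_1\lesssim L^\theta$, such that
$$\|\re G(m,n)-an^k\|_\T\lesssim L^{-1}$$
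for all integers $m,n=O(L)$ with $\|m/q^i\|_\T+\|n/q^i\|_\T\lesssim\eta$ for $1\le i\le2D$.
\end{lemma}

\begin{proof}
Let $N_i$ be an integer nearest to $n/q^i$, and put $x_i=n/q^i-N_i$. Define $z_i$ in the same way from $m/q^i$. Then $x_0=0$, $N_D=0$, and
\begin{equation}\label{xz}
|x_i|+|z_i|\lesssim\min(\eta,Lq^{-i}).
\end{equation}
The integers $n_i=N_i-qN_{i+1}=qx_{i+1}-x_i$ satisfy $n=\sum_{i=0}^{D-1}n_iq^i$.

Expand $an^k$ as a polynomial in the $n_i$, and subtract from each coefficient $aq^{i_1+\dots+i_k}$ a nearest integer. This does not change the value modulo $1$, and does not increase the modulus of the coefficients. Substituting $n_i=qx_{i+1}-x_i$, we find
$$an^k\equiv P(x)=\sum_{1\le i_1,\dots,i_k\le D}b_{i_1\dots i_k}x_{i_1}\cdots x_{i_k}\pmod1 .$$
The real polynomial $P$ does not depend on $(m,n)$, and
\begin{equation}\label{b}
|b_{i_1\dots i_k}|\lesssim\min\big(q^K,\ L^{1-k}q^{i_1+\dots+i_k}\big).
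\end{equation}

For $j\in\Z^D$ let $\xi_j=\sum_{i=1}^Dj_iq^{-i}$. Then
$$e_{\xi_j}(m,n)=H(j),\qquad H(j):=e\big(j\cdot x-Q(j)\big),\qquad Q(j):=\sum_{i,l=1}^Dz_{i+l}\,j_ij_l ,$$
and we regard $H$ as a function on $\R^D$. Consider the functional $\mathcal Lf=\big(P(\nabla/2\pi i)f\big)(0)$, and fix an integer $R\ge2D/\theta$. Lagrange interpolation on the grid $\{0,\dots,2R\}^D$ provides numbers $c_j$, with $\sum|c_j|\lesssim q^K$, such that $\mathcal Lf=\sum_jc_jf(j)$ for all polynomials $f$ of degree at most $2R$. We set
$$G=\sum_jc_j\,e_{\xi_j}.$$
Its frequencies lie in $[0,1]$ when $L$ is large.

Expand the exponential in $H$ to order $R$. By \eqref{xz}, $H$ is a polynomial of degree at most $2R$, plus a remainder that is $O(\eta^R)$ on bounded sets together with its derivatives. Since $\eta^R\le L^{-2}$,
$$G(m,n)=\mathcal LH+O(L^{-1}).$$
Next, $Q(j)^re(j\cdot x)=Q(\nabla_x/2\pi i)^re(j\cdot x)$, and $\mathcal L$ applied to $j\mapsto e(j\cdot x)$ gives $P(x)$. Hence
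$$\mathcal LH=\sum_{0\le r\le k/2}\frac1{r!}\Big(\frac i{2\pi}\Big)^r\big(Q(\nabla)^rP\big)(x).$$
The term $r=0$ is $P(x)$, and the terms with $r$ odd are purely imaginary. Use the second bounds in \eqref{xz} and \eqref{b}. In each monomial of $Q(\nabla)^rP$ the powers of $q$ cancel, so
$$|(Q(\nabla)^rP)(x)|\lesssim L^{1-k}L^rL^{k-2r}=L^{1-r}.$$
Therefore $\re\mathcal LH=P(x)+O(L^{-1})$.
\end{proof}

We return to dimension $d$. For a fixed constant $A$ let
$$\Omega=\{(m,y):|m|\le L^{1-\theta},\ |y|\le AL\},\qquad\Phi(m,y)=\frac{|y|^2}{4(L-m)}.$$
We consider the following linear forms $\ell$, where $1\le r\le d$ and $1\le i\le2D$, and attach a tolerance $\eta_\ell$ to each of them:
$$y_r,\quad y_r+m\quad(\eta_\ell=\kappa);\qquad\qquad y_r+y_r/q^i,\quad y_r+m/q^i\quad(\eta_\ell=\eta).$$
They define two Bohr sets $\Omega_2\subset\Omega_1$:
$$\Omega_1=\Omega\cap\{\|\ell\|_\T\le\eta_\ell\text{ for all }\ell\},\qquad
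\Omega_2=\Omega\cap\{\|\ell\|_\T\le\eta_\ell^2\text{ for all }\ell\}.$$

\begin{lemma}\label{chirp}
There is a wave $G$, with frequencies $|\xi|\le K+1$ and $|G|_1\lesssim L^\theta$, such that $\|\re G+\Phi\|_\T\lesssim L^{-\theta}$ on $\Omega_1$.
\end{lemma}

\begin{proof}
Since $\Phi$ is a sum over the coordinates of $y$, we may assume that $d=1$. Each point of $\Omega_1$ is within $O(\kappa)$ of an integer point $(m,n)$ with $|m|\lesssim L^{1-\theta}$ that satisfies the hypotheses of Lemma \ref{mono}. The gradient of $\Phi$ is $O(1)$ there, that of $G$ will be $O(L^\theta)$, and $L^\theta\kappa=L^{-\theta}$. It is therefore enough to consider these integer points.

As $\theta(K-1)\ge2$,
$$\Phi(m,n)=\frac14\sum_{k=2}^KL^{1-k}n^2m^{k-2}+O(L^{-1}).$$
By Vandermonde's determinant, $n^2m^{k-2}$ is a fixed real linear combination of the powers $(n-2lm)^k$, $0\le l\le k$. So, up to $O(L^{-1})$, $-\Phi$ is a sum of boundedly many terms $a(n-2lm)^k$ with $|a|\lesssim L^{1-k}$.

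The pair $(m,n-2lm)$ also satisfies the hypotheses of Lemma \ref{mono}. At integer points we have the Galilean identity
$$e_{\xi+l}(m,n)=e_\xi(m,n-2lm).$$
For each term we take the wave given by Lemma \ref{mono} and shift its frequencies by $l$. The sum of these waves has the required properties.
\end{proof}

\subsection{Extracting an exponential from $F$}
The next lemma is the only place where we use that $p$ is not an odd integer. Identify $\C$ with $\R^2$ and write $\hat f(\zeta)=\int f(z)e(-\zeta\cdot z)\,dz$. Fix a Schwartz function $\chi$ with $\chi(0)=1$ and $\hat\chi$ supported in the unit disc.

\begin{lemma}\label{extract}
There is $c_p\neq0$ such that, for $M\ge2$ and $w\in\C$,
$$\int_\C F(w+z)\,e(-\re z)\,\chi(z/M)\,dz=c_p\,e(\re w)+O\Big(\frac{1+|w|}M\Big).$$
\end{lemma}

\begin{proof}
The function $F$ is homogeneous and smooth away from $0$, so the same is true of the distribution $\hat F$ \cite[Theorem 7.1.18]{Ho}. Also $\hat F(e^{i\vartheta}\zeta)=e^{i\vartheta}\hat F(\zeta)$. If $c_p:=\hat F(1)$ were zero, $\hat F$ would be supported at the origin and $F$ would be a polynomial, which it is not. The integral in the statement equals
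$$\int\hat\chi(\zeta)\,\hat F(1-\zeta/M)\,e(\re w-w\cdot\zeta/M)\,d\zeta ,$$
and $\int\hat\chi=1$. The claim follows from the mean value theorem.
\end{proof}

\subsection{Proof of Proposition \ref{res}}
Put $L=(8\pi t)^{-1}$ and pass from $(s,x)$ to $(m,y)$ by
$$\frac1{8\pi s}=L-m,\qquad y=\frac x{4\pi s}.$$
In these variables
$$S(s)\delta_a(x)=(4\pi is)^{-d/2}\,e(\Phi)\,e(L|a|^2)\,e_{-a}(m,y).$$
So to each wave $W$ corresponds a combination $\mu$ of Dirac masses, located at minus the frequencies of $W$, with total variation $|W|_1$ and $S(s)\mu=(4\pi is)^{-d/2}e(\Phi)W$.

Let $J$ be the set of times $s$ with $|m|\le L^{1-\theta}$. It is an interval in $[t/2,2t]$ of length comparable to $tL^{-\theta}$. Let $\nu$ be the probability measure proportional to $s^{-dp/2}\phi(x)\,ds\,dx$ on $J\times\R^d$, written in the variables $(m,y)$. By gauge invariance,
\begin{equation}\label{I}
\Big|\int_J\langle F(S(s)\mu),\phi\rangle\,ds\Big|\approx t^{1-dp/2}L^{-\theta}|I(W)|,\qquad I(W):=\int e(\Phi)F(W)\,d\nu .
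\end{equation}

We fix $A$ so that $\nu$ is supported in $\Omega$. Since $\phi(0)>0$, the density of $\nu$ is $\gtrsim|\Omega|^{-1}$ on $\Omega'=\Omega\cap\{|y|\le cL\}$, for some $c>0$. We claim that
\begin{equation}\label{bohr}
\nu(\Omega_2)\gtrsim\prod_\ell\eta_\ell^2=\kappa^{4d}\eta^{8dD}=L^{-16d\theta}.
\end{equation}
Indeed, for each $\ell$ cut $\R/\Z$ into $O(\eta_\ell^{-2})$ arcs of length at most $\eta_\ell^2$. Partition $\frac12\Omega'$ according to the arcs that contain the values of the forms. The largest class has measure $\gtrsim|\Omega|\prod\eta_\ell^2$. Subtracting one of its points from it gives a subset of $\Omega'\cap\Omega_2$.

We now produce a cutoff to the Bohr set. Each form is $\ell=ay_r+bm$ with $1\le a\le2$ and $0\le b\le1$. Hence $e(\ell)=e_{\xi_+}\overline{e_{\xi_-}}$, where $\xi_\pm$ is $\pm\frac a2-\frac b{2a}$ times the $r$-th unit vector. The wave $W_\ell=\eta_\ell^{-2}(e_{\xi_+}-e_{\xi_-})$ therefore satisfies $|W_\ell|\approx\eta_\ell^{-2}\|\ell\|_\T$.

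Let $G$ be given by Lemma \ref{chirp}. Let $g_\ell$ be independent standard complex Gaussian variables, and put
$$W=G+\sum_\ell g_\ell W_\ell .$$
Then $\mathbb E|W|_1^k\lesssim_kL^{4\theta k}$ for all $k\geq1$, and
$$\mathbb E\,e(\re W)=e(\re G)\,\Theta,\qquad\Theta=\exp\Big(-\pi^2\sum_\ell|W_\ell|^2\Big).$$
We have $\Theta\gtrsim1$ on $\Omega_2$, and $\Theta\le\exp(-c'\eta^{-2})$ on $\Omega\setminus\Omega_1$ for some $c'>0$. On $\Omega_1$, Lemma \ref{chirp} gives $\re e(\Phi+\re G)\ge\frac12$ for large $L$. With \eqref{bohr}, it follows that
\begin{equation}\label{pos}
\re\int e(\Phi+\re G)\,\Theta\,d\nu\gtrsim L^{-16d\theta}.
\end{equation}

Constants are waves of frequency $0$. Take $M=L^{(16d+5)\theta}$ and consider
$$X=\mathbb E\int_\C I(W+z)\,e(-\re z)\,\chi(z/M)\,dz .$$
By Fubini's theorem and Lemma \ref{extract},
$$X=c_p\int e(\Phi+\re G)\,\Theta\,d\nu+O(L^{4\theta}/M).$$
So $|X|\gtrsim L^{-16d\theta}$ by \eqref{pos}.

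On the other hand, let $\Lambda$ be the maximum of $|I(V)|$ over the waves $V$ with $|V|_1\le1$ whose frequencies are $0$ or among those of $G$ and the $W_\ell$. By homogeneity, $|I(W+z)|\le\Lambda(|W|_1+|z|)^p$, and so $|X|\lesssim\Lambda M^{p+2}$. We conclude that
$$\Lambda\gtrsim L^{-C_0\theta},\qquad C_0=16d+(p+2)(16d+5).$$

Choose $\theta$ with $(C_0+1)\theta\le\eps/2$. By \eqref{I}, there is a combination $\mu$ of Dirac masses, of total variation at most $1$ and supported in $\{|a|\le K+1\}$, such that
\begin{equation}\label{atomic}
\Big|\int_J\langle F(S(s)\mu),\phi\rangle\,ds\Big|\gtrsim t^{1-dp/2+\eps/2}.
\end{equation}
We can arrange that $\mu$ is supported in $\{|a|\le\frac12\}$. To see this, put $r_0=2(K+1)$, apply what we have proved to $\phi(\cdot/r_0)$ at time $r_0^2t$, and take the image of the measure under $a\mapsto a/r_0$.

Finally, let $g=\mu*\varrho_h$ with $h=t^{1+2\eps}$. Then $g\in C_c^\infty(\B)$, $\|g\|_{L^1}\le1$ and $\|g\|_{L^2}\lesssim h^{-d/2}=t^{-d/2-d\eps}$. For $s\in J$ we have $|\nabla S(s)\mu|\lesssim t^{-d/2-1}$ on bounded sets, so $S(s)g-S(s)\mu=O(t^{-d/2+2\eps})$ on the support of $\phi$. Replacing $\mu$ by $g$ thus changes the integral in \eqref{atomic} by $O(t^{1-dp/2+2\eps})$. This proves Proposition \ref{res}.

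\subsection{Norm inflation}
From now on we assume \eqref{sub} and $dp>2$. For a solution $u$ and an interval $J=[s_1,s_2]$, the equation gives
\begin{equation}\label{weak}
\lambda\int_J\langle F(u),\phi\rangle\,ds=i\langle u(s_2)-u(s_1),\phi\rangle+\int_J\langle u,\Delta\phi\rangle\,ds .
\end{equation}

Let $\eps>0$ be small in terms of $d$ and $p$, so that in particular $b=\frac d2-\frac1p-\eps$ is positive. For small $t$ take $g$ and $J$ from Proposition \ref{res}. Let $u$ be the $L^2$ solution with datum $f_0+t^bg$. This datum tends to $f_0$ in $L^1$ as $t\to0$. Write
$$u=z+w,\qquad z(s)=t^bS(s)g .$$
We have $\|z(s)\|_{L^\infty}\le t^bs^{-d/2}$ and $\|z(s)\|_{L^2}\lesssim t^{-1/p-(d+1)\eps}$. Since $d\alpha<2$, on $[0,2t]$ we get
$$\int_0^{2t}\|z\|_{L^\infty}^\alpha\,ds\lesssim t^{1/p-\alpha\eps},\qquad\|F(z)\|_{L^1L^2}\lesssim Y:=t^{-(p+d)\eps}.$$
Proposition \ref{res} gives
\begin{equation}\label{big}
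\Big|\int_J\langle F(z),\phi\rangle\,ds\Big|\ge t^{bp+1-dp/2+\eps}=t^{-\alpha\eps}.
\end{equation}

Let $\|w\|_Z=\|w\|_{L^\infty L^2}+\|w\|_{L^rL^{p+1}}$, where $\frac2r=\frac d2-\frac d{p+1}$. We have $w(0)=f_0$ and
\begin{equation}\label{diff}
|F(u)-F(z)|\lesssim|z|^\alpha|w|+|w|^p .
\end{equation}
On any interval $[0,s]\subset[0,2t]$, the Strichartz estimates \cite[\S2.3]{Ca} and H\"older's inequality yield
$$\|w\|_Z\lesssim\|f_0\|_{L^2}+Y+t^{1/p-\alpha\eps}\|w\|_Z+t^{1-d\alpha/4}\|w\|_Z^p .$$
For $\eps$ small we have $t^{1-d\alpha/4}Y^\alpha\to0$. A continuity argument then gives $\|w\|_Z\lesssim Y$ on $[0,2t]$ for small $t$. By \eqref{diff} again,
$$\int_J|\langle F(u)-F(z),\phi\rangle|\,ds+\int_J|\langle u,\Delta\phi\rangle|\,ds
\lesssim t^{1/p-\alpha\eps}Y+t^{1-d\alpha/4}Y^p+t\big(t^{-1/p-(d+1)\eps}+Y\big).$$
If $\eps$ is small enough, the right-hand side tends to $0$ with $t$. Now \eqref{weak} and \eqref{big} show that $|\langle u(s),\phi\rangle|\ge\frac14t^{-\alpha\eps}$ at one of the endpoints of $J$. This proves (i).

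\subsection{Generic data}
For an integer $k\ge1$, let $U_k$ be the set of $f\in L^1(\B)$ such that $|\langle u^h(s),\phi\rangle|>k$ for some $h,s\in(0,1/k)$. The map $f\mapsto f*\varrho_h$ is continuous from $L^1$ to $L^2$, and the $L^2$ flow is continuous, so $U_k$ is open. The same continuity shows that $U_k$ contains every smooth datum whose solution satisfies $|\langle u(s),\phi\rangle|>k$ for some $s\in(0,1/k)$. By (i), $U_k$ is therefore dense. Statement (ii) holds for all $f\in\bigcap_kU_k$.

Let $V_k$ be the set of $f\in L^1(\B)$ for which there are $t\in(0,1/k)$ and an interval $J\subset[t/2,2t]$ with
\begin{equation}\label{Vk}
\Big|\int_J\langle F(S(s)f),\phi\rangle\,ds\Big|>t^{1-dp/2+1/k}.
\end{equation}
It is open by the dispersive estimate. To see that it is dense, take $f_0\in C_c^\infty(\B)$ and $\eps>0$ with $(p+1)\eps<\min(1/k,1/2)$. Put $f=f_0+t^\eps g$, with $g$ and $J$ from Proposition \ref{res}. Since $S(s)f_0$ is bounded, we have for $s\in J$
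$$F(S(s)f)-t^{p\eps}F(S(s)g)=O(t^{-d\alpha/2}).$$
The left-hand side of \eqref{Vk} is then at least $t^{1-dp/2}\big(t^{(p+1)\eps}-Ct^{d/2}\big)$. So $f\in V_k$ for all small $t$.

Let $f\in\bigcap_kV_k$, and let $t_k$, $J_k$ satisfy \eqref{Vk}. Suppose that $u$ is a solution as in (iii). By \eqref{pert} and H\"older's inequality,
$$\|F(u(s))-F(S(s)f)\|_{L^1(\B)}=O(s^{-dp/2+\gamma}).$$
Hence, for large $k$,
$$\Big|\int_{J_k}\langle F(u),\phi\rangle\,ds\Big|\ge\tfrac12\,t_k^{1-dp/2+1/k}.$$
This tends to infinity because $dp>2$. But the right-hand side of \eqref{weak} is bounded, since $u\in C([0,T];\mathcal D')$. This contradiction proves (iii). By Baire's theorem $\bigcap_k(U_k\cap V_k)$ is a dense $G_\delta$ subset of $L^1(\B)$, and the proof of Theorem \ref{ip} is complete.

\end{document}
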